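\documentclass[journal,final,letterpaper,twoside,onecolumn,12pt]{IEEEtran}

\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}
\newtheorem{cor}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{example}{\bf Example}

\newcommand{\vX}{{\vec X}}
\newcommand{\vY}{{\vec Y}}
\newcommand{\vZ}{{\vec Z}}
\newcommand{\vN}{{\vec N}}
\newcommand{\vV}{{\vec V}}
\newcommand{\vW}{{\vec W}}
\newcommand{\code}{{\bf C}}

\begin{document}

\title{A Data Processing Proof of the Area Property of MMSE Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any code on a Gaussian channel, the area under the plot of minimum
mean squared error (MMSE) versus signal to noise ratio (SNR) is
determined by the entropy of the codeword given the side information.
Bhattad and Narayanan deduced this from the formula of Guo, Shamai and
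Verd\'u for the derivative of mutual information. A short proof is given
here in which nothing is differentiated. A second codeword is drawn from
the posterior distribution, and data processing then gives one
inequality between the mutual informations at any two SNRs. Integrating
this inequality bounds the area from both sides, and the two bounds
meet. The argument also covers countably infinite codes and recovers the
integral form of the formula of Guo {\em et al}.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Area properties connect the transfer curve of a decoder to the rate of
its code, and they explain why good concatenated codes are obtained by
matching curves. Ashikhmin {\em et al} \cite{Ashikhmin} established such
a property for erasure channels. Bhattad and Narayanan \cite{Bhattad}
found its counterpart for Gaussian channels by plotting the minimum mean
squared error (MMSE) against the signal to noise ratio (SNR).

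Suppose that a codeword $\vX$ of length $n$ is observed in Gaussian
noise, together with side information $\vZ$. Theorem 1 of
\cite{Bhattad} says that the area under the per symbol MMSE curve is
$\frac{\ln 4}{n}H(\vX|\vZ)$, with the entropy in bits. It is proved by
integrating the I-MMSE relation of Guo, Shamai and Verd\'u \cite{Guo},
according to which the derivative of mutual information, in nats, with
respect to SNR is half the MMSE. The case of a scalar input without side
information is also in \cite[Theorem 13]{Guo}. Almost all of the work
therefore lies in the I-MMSE relation.

That relation has many proofs. Five are given in \cite{Guo}. They use a
low SNR expansion of mutual information, direct differentiation, de
Bruijn's identity, or Duncan's theorem. Rioul \cite{Rioul} obtains de
Bruijn's identity from a second order expansion of divergence, and
Venkat and Weissman \cite{Venkat} use It\^o calculus. In statistical
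physics one differentiates a log partition function and integrates by
parts, as in \cite[Appendix A]{Barbier}. The simplest proof known to us
is that of Han and Song \cite[Section 2.1]{Han}. They hold the input and
the noise fixed, differentiate the logarithm of the output density with
respect to the channel gain, and reduce the result by Bayes' rule and
the orthogonality principle. Two interchanges of derivative and integral
are justified in an appendix.

In this paper we prove the area property from textbook inequalities
alone. The data processing inequality and the Gaussian bound on entropy
give
\[
I(r^2\gamma)-I(\gamma)\le n\,r(r-1)\,\gamma\,\phi(\gamma)
\qquad\mbox{for all } r>0,
\]
where $I(\gamma)$ is the mutual information and $\phi(\gamma)$ is the
MMSE at SNR $\gamma$. When this is integrated over $\ln\gamma$, the left
side telescopes. Values $r>1$ bound the area from below, values $r<1$
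bound it from above, and letting $r\to1$ finishes the proof. No formula
for the output density or for the posterior is needed, and neither is
any smoothness of $I$ or $\phi$.

The ingredients are not new. Using the same noise at different SNRs is
the viewpoint of \cite{Han}. The symmetry between the input and a
posterior sample is known as the Nishimori identity \cite{Nishimori}.
Zadik \cite{Zadik} combines such a sample with data processing to
compare the MMSE with a rate distortion function, while taking the
I-MMSE relation as given. Our entropy estimate is the one used for the
Shannon lower bound in rate distortion theory, and the telescoping
integral is Frullani's. What we have not found in the literature is the
observation that these steps suffice to prove the identity itself.

Section \ref{sec:Notation} fixes the notation and lists the standard
facts that we use. Section \ref{sec:Area_Property} contains the whole
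proof of the theorem of \cite{Bhattad}. Section \ref{sec:General}
treats inputs more general than finite codes, and section
\ref{sec:Conclusion} concludes.

\section{Notation}
\label{sec:Notation}

Let $\code\subset\mathbb{R}^n$ be a finite code, not necessarily binary
or linear. The codeword $\vX\in\code$ and the side information $\vZ$
have an arbitrary joint distribution. We omit the conditioning on
$\vX\in\code$ that is displayed in \cite{Bhattad}. The noise $\vN$ has
independent ${\cal N}(0,1)$ entries and is independent of $(\vX,\vZ)$.
With $|\cdot|$ the Euclidean norm, put
\[
\vY_\gamma=\sqrt{\gamma}\,\vX+\vN,\qquad
I(\gamma)=I(\vX;\vY_\gamma|\vZ),\qquad
\phi(\gamma)=\frac1n E\,\big|\vX-E[\vX|\vY_\gamma,\vZ]\big|^2 .
\]
Information is measured in nats unless stated otherwise, and $h$ denotes
differential entropy. Since the noise is additive,
\begin{equation}
h(\vY_\gamma|\vZ)=I(\gamma)+h(\vN).
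\label{eqn:additive}
\end{equation}
The output at a lower SNR can be simulated from the output at a higher
SNR by scaling and adding noise. So $I$ and $\phi$ are monotone, and in
particular measurable.

We use three standard facts \cite[Chapters 2 and 8]{Cover}.
\begin{enumerate}
\item {\em Data processing.} If $A$ and $C$ are independent given
$(B,\vZ)$, then $I(A;C|\vZ)\le I(A;B|\vZ)$.
\item {\em Gaussian entropy bound.} For $\vW\in\mathbb{R}^n$ with finite
second moment and any $U$,
\begin{equation}
h(\vW|U)\le h(\vN)+\tfrac12\big(E|\vW|^2-n\big).
\label{eqn:maxent}
\end{equation}
This says that the divergence of the conditional law of $\vW$ from the
law of $\vN$ is nonnegative.
\item {\em Fano's inequality,} in the following form. If $\vX\in\code$
can be guessed from $\vY_\gamma$ with error probability tending to $0$,
then $H(\vX|\vY_\gamma)\to0$.
\end{enumerate}

\section{Area Property}
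\label{sec:Area_Property}

The following inequality takes the place of the I-MMSE relation. It
holds whether the SNR is raised or lowered.

\begin{lemma}
\label{lemma:twosnr}
For all $\gamma>0$ and $r>0$,
\begin{equation}
I(r^2\gamma)-I(\gamma)\le n\,r(r-1)\,\gamma\,\phi(\gamma).
\label{eqn:twosnr}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $\vY=\vY_\gamma$ and $\vV=\vY_{r^2\gamma}$. Given $(\vY,\vZ)$, let
$\vX'$ be an independent copy of $\vX$, and put
$\vN'=\vY-\sqrt{\gamma}\,\vX'$. Then $\vN$ and $\vN'$ are also
independent copies given $(\vY,\vZ)$, and their conditional variance is
$\gamma$ times that of $\vX$. Hence $E|\vN'|^2=E|\vN|^2=n$ and
$E|\vN-\vN'|^2=2n\gamma\phi(\gamma)$. The vector
\[
\vW=\vV-r\sqrt{\gamma}\,\vX'=(1-r)\vN+r\vN'
\]
therefore satisfies
\begin{equation}
E|\vW|^2=(1-r)E|\vN|^2+rE|\vN'|^2+r(r-1)E|\vN-\vN'|^2
=n+2n\,r(r-1)\,\gamma\,\phi(\gamma).
\label{eqn:power}
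\end{equation}
Now $\vV$ is a function of $(\vX,\vY)$, so it is independent of $\vX'$
given $(\vY,\vZ)$. Also $(\vX',\vY,\vZ)$ has the same law as
$(\vX,\vY,\vZ)$. Data processing gives
$I(\vX';\vV|\vZ)\le I(\vX';\vY|\vZ)=I(\gamma)$. By
(\ref{eqn:additive}), (\ref{eqn:maxent}) and (\ref{eqn:power}),
\begin{align*}
I(r^2\gamma)+h(\vN)=h(\vV|\vZ)
&=I(\vX';\vV|\vZ)+h(\vW|\vX',\vZ)\\
&\le I(\gamma)+h(\vN)+n\,r(r-1)\,\gamma\,\phi(\gamma).
\end{align*}
\end{IEEEproof}

\begin{thm}[Bhattad and Narayanan]
\label{thm:area}
For every code $\code$ and every joint distribution of $\vX\in\code$ and
$\vZ$,
\begin{equation}
\int_0^\infty\phi(\gamma)\,d\gamma=\frac2n\,H(\vX|\vZ).
\label{eqn:area}
\end{equation}
With the entropy in bits, the right side is
$\frac{\ln4}{n}H(\vX|\vZ)$.
\end{thm}

\begin{IEEEproof}
Let $H=H(\vX|\vZ)$. As $\gamma\to0$ we have $I(\gamma)\to0$, because
(\ref{eqn:additive}) and (\ref{eqn:maxent}) give
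$I(\gamma)\le\frac{\gamma}{2}E|\vX|^2$. As $\gamma\to\infty$ the error
probability of nearest codeword decoding vanishes, so $I(\gamma)\to H$
by Fano's inequality.

Divide (\ref{eqn:twosnr}) by $\gamma$ and integrate over
$[s,t]\subset(0,\infty)$:
\begin{equation}
n\,r(r-1)\int_s^t\phi(\gamma)\,d\gamma
\ \ge\ \left(\int_{r^2s}^{r^2t}-\int_s^t\right)
I(\gamma)\,\frac{d\gamma}{\gamma}
\ =\ \int_1^{r^2}\big(I(tu)-I(su)\big)\,\frac{du}{u}.
\label{eqn:telescope}
\end{equation}
As $s\to0$ and $t\to\infty$, the difference $I(tu)-I(su)$ tends to $H$
uniformly for $u$ between $1$ and $r^2$, so the right side tends to
$2H\ln r$. Thus $n\int_0^\infty\phi(\gamma)\,d\gamma$ is at least
\[
2H\,\frac{\ln r}{r(r-1)}
\]
when $r>1$, and at most this quantity when $r<1$. Let $r\to1$ from each
side.
\end{IEEEproof}

\begin{cor}
\label{cor:rate}
If the codewords are equally likely and there is no side information,
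the area under the MMSE curve of a code of rate $R$ bits per symbol is
$R\ln4$.
\end{cor}

\begin{IEEEproof}
In this case $H(\vX|\vZ)=nR\ln2$.
\end{IEEEproof}

\begin{example}
Plot $I$ against $\ln\gamma$. The curve climbs from $0$ to $H$. Sliding
it to the left by $2\ln r>0$ sweeps out an area of $2H\ln r$, whatever
its shape, and this is the limit computed in (\ref{eqn:telescope}).
Lemma \ref{lemma:twosnr} bounds the height of the swept region by the
MMSE. With $r=2$ and $r=1/2$ we already get
\[
(\ln2)\,H\ \le\ n\int_0^\infty\phi(\gamma)\,d\gamma\ \le\ (8\ln2)\,H ,
\]
and smaller slides close the gap.
\end{example}

We can now compare this proof with the one obtained from \cite{Han}.
Both need the values of $I$ at $0$ and $\infty$, and both evaluate one
second moment. The route through \cite{Han} must in addition write down
the output density, differentiate it, identify the posterior in the
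result, and justify moving the derivative inside the expectation. The
last step is routine for a finite code but needs more care in general.
Here those steps are replaced by one use of data processing, one use of
(\ref{eqn:maxent}) and the change of variable in (\ref{eqn:telescope}).

Once the I-MMSE relation is known, it implies a sharper form of
(\ref{eqn:twosnr}), with $(r^2-1)/2$ in place of $r(r-1)$; see for
instance \cite[Section 2.2]{Reeves}. The two factors differ by
$(r-1)^2/2$. The point of Lemma \ref{lemma:twosnr} is that this small
loss allows a direct proof and disappears as $r\to1$.

\section{Area Property for General Inputs}
\label{sec:General}

The proof of Lemma \ref{lemma:twosnr} uses the finiteness of $\code$
only to ensure that $I$ is finite. No moment of $\vX$ enters it. Indeed,
$\sqrt{\gamma}\,\vX=\vY_\gamma-\vN$ shows that for $\gamma>0$ the
posterior of $\vX$ almost surely has a finite second moment, and that
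$\phi(\gamma)\le1/\gamma$. So (\ref{eqn:twosnr}) and
(\ref{eqn:telescope}) hold for every input for which $I$ is finite. We
record two consequences, neither of which is needed for Theorem
\ref{thm:area}.

\subsection{Infinite Codes}

\begin{thm}
\label{thm:countable}
Equation (\ref{eqn:area}) holds for every countable
$\code\subset\mathbb{R}^n$. Both sides may be infinite.
\end{thm}

\begin{IEEEproof}
Suppose first that $H=H(\vX|\vZ)<\infty$. Then $I\le H$, and only the
two limits of $I$ have to be checked again. Let $p(\vec x|\vZ)$ be the
conditional probability of the codeword $\vec x$. By the definition of
mutual information,
\[
I(\gamma)=-\frac n2-E\ln S_\gamma,\qquad
S_\gamma=\sum_{\vec x\in\code}p(\vec x|\vZ)\,
e^{-|\vN+\sqrt{\gamma}(\vX-\vec x)|^2/2}.
\]
We have $p(\vX|\vZ)e^{-|\vN|^2/2}\le S_\gamma\le1$, and the logarithm of
the lower bound is integrable. The sum $S_\gamma$ tends to
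$e^{-|\vN|^2/2}$ as $\gamma\to0$ and to this lower bound as
$\gamma\to\infty$. Dominated convergence gives the limits $0$ and $H$.

Now suppose that $H=\infty$, and let finite sets $\code_k$ increase to
$\code$. Let $U_k$ equal $\vX$ when $\vX\notin\code_k$ and an erasure
symbol otherwise. Then
\[
H(\vX|\vZ,U_k)=E\left[1_{\{\vX\in\code_k\}}
\ln\frac{P(\vX\in\code_k|\vZ)}{p(\vX|\vZ)}\right].
\]
This is finite, being at most the logarithm of the size of $\code_k$,
and it tends to $\infty$ by monotone convergence. Extra side information
cannot increase the MMSE. Applying the first case to $(\vZ,U_k)$ gives
$\int_0^\infty\phi(\gamma)\,d\gamma\ge\frac2nH(\vX|\vZ,U_k)\to\infty$.
\end{IEEEproof}

\subsection{Area up to a Finite SNR}

\begin{thm}[Guo, Shamai and Verd\'u, integral form]
\label{thm:immse}
For any $\vX$ with $E|\vX|^2<\infty$, discrete or not, and any $t>0$,
\[
I(t)=\frac n2\int_0^t\phi(\gamma)\,d\gamma .
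\]
\end{thm}

\begin{IEEEproof}
As before, $I(\gamma)\le\frac\gamma2E|\vX|^2$. For $0<s<t$, Lemma
\ref{lemma:twosnr} with $\gamma=s$ and $r^2=t/s$ gives
\[
0\le I(t)-I(s)\le n\big(t-\sqrt{st}\,\big)\phi(s)\le(t-s)E|\vX|^2,
\]
so $I$ is continuous. Divide (\ref{eqn:telescope}) by $r(r-1)$ and let
$r\to1$ from each side. This yields
$n\int_s^t\phi(\gamma)\,d\gamma=2\big(I(t)-I(s)\big)$. Finally let
$s\to0$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:Conclusion}

The area property of Bhattad and Narayanan follows from a single
comparison between two SNRs. That comparison is obtained by drawing a
second codeword from the posterior and applying data processing and the
Gaussian entropy bound. The proof allows any code, any prior and any
side information, and it involves no derivative. The integral form of
the I-MMSE relation comes out of the same inequality.

\end{document}
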